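\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\parskip=\medskipamount

\newcommand{\R}{\mathbb{R}}
\newcommand{\lag}{\mathfrak{g}}
\newcommand{\Ac}{\mathfrak{A}}
\newcommand{\Ro}{\mathcal{R}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\fpd}[2]{\frac{\partial #1}{\partial #2}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Polysymplectic Routh reduction without regularity, tangency or flatness conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Routh reduction theorem for field theories in $k\geq 2$ variables which holds for every invariant first-order Lagrangian and every value of the momentum. The reduced system is a polysymplectic Hamiltonian system. Every solution of the Euler-Lagrange equations can be reduced, and every reduced solution can be reconstructed. The price is an enlargement of the phase space by potentials for the Noether current. We also determine what is possible without this enlargement. All reduced $k$-vector fields lift only if the coadjoint orbit is discrete, and, for determined systems with $k\geq3$ and invariant momentum, all reduced solutions lift only if the group variables move uniformly in a suitable trivialization. Several examples illustrate the results.
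\end{abstract}

\section{Introduction}

Routh reduction in mechanics is an equivalence. Each trajectory of an invariant Lagrangian lies in a level set of the momentum and projects to a trajectory of the Routhian, and each trajectory of the Routhian can be lifted. For fields that depend on $k\geq2$ parameters both halves of this statement are in doubt: Noether's theorem only gives a current with zero divergence, and lifting a solution means solving an overdetermined system.

Capriotti, D\'iaz, Garc\'ia-Tora\~no Andr\'es and Mestdag \cite{CDGM} obtained a Routh reduction theorem in G\"unther's polysymplectic formalism \cite{Gunther}, building on the reduction theorem of \cite{MRSV}. Their result, recalled below as Theorem~\ref{thm:known}, has three restrictions. The Lagrangian must be hyperregular and $G$-regular. The dynamics must be tangent to a level set of the momentum, so that only solutions with \emph{constant} Noether current are reduced. Finally, a reduced solution can be reconstructed only if a certain connection is flat. They show on Navier's equations that solutions are lost in the reduction and that some reduced solutions do not lift.

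The conditions under which the quotient is polysymplectic are now well understood \cite{Blacker,GM}, and there are extensions to polycosymplectic manifolds \cite{GM,LRVZ}. The tangency assumption on the dynamics is still present in \cite{GM}. The variational Routh reduction of \cite{CG} needs no regularity and allows any closed current, but the current has to be prescribed, the reduced problem depends on it, and reconstruction requires an integrability condition. A flatness condition also accompanies Lagrange-Poincar\'e and Lie-Poisson reduction \cite{EGHR,BMS,BC}.

The main goal of this paper is to remove the three restrictions at once. For an arbitrary invariant Lagrangian and an arbitrary momentum $\mu$ we construct a single reduced polysymplectic system, given by a Routhian and magnetic terms. Its solutions correspond, up to an explicit gauge freedom, to \emph{all} solutions of the Euler-Lagrange equations modulo the group (Theorem~\ref{thm:main}).

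After the preliminaries of Section~\ref{sec:prelim}, we find in Section~\ref{sec:poly} the exact reach of the reduction in \cite{CDGM}. Invariant tangent $k$-vector fields always exist, and their reductions have codimension $(k-1)\dim\Oc_\mu$ among the reduced ones, where $\Oc_\mu$ is the $k$-coadjoint orbit (Theorem~\ref{thm:kvector}). A solution can be reduced as soon as its momentum stays in $\Oc_\mu$ (Theorem~\ref{thm:orbit}). For $k\geq3$, invariant $\mu$ and determined reduced equations, we classify the Lagrangians for which the flatness condition can be dropped (Theorem~\ref{thm:rigid}). They are very special, so in general the reduced system itself has to be changed. In Section~\ref{sec:extended} we introduce a larger phase space, which is polysymplectic for every Lagrangian, and we identify its reduction. Section~\ref{sec:Routh} contains the main theorem and the explicit reduced equations. The paper closes with examples in Section~\ref{sec:ex}.

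Several of the ideas that we use have a history. Imposing flatness with a Lagrange multiplier, which then becomes a potential for the Noether current, is the mechanism of T-duality for sigma models \cite{Buscher,OQ} and of the Freedman-Townsend model \cite{FT}. It also appears in Euler-Poincar\'e reduction \cite{CGR}. Our phase space is related to the first and second-order Skinner-Rusk spaces \cite{RRS,CLMV}, and Bridges \cite{Bridges} has used additional skew-symmetric variables to improve multisymplectic formulations. Proposition~\ref{pro:rigid} is an elementary first-order version of Marvan's non-existence theorem for zero-curvature representations \cite{Marvan}. The new point is that skew-symmetric multipliers give a non-degenerate polysymplectic system for every Lagrangian, and that its Marsden-Weinstein reduction, at any momentum, has the flatness condition among its Hamilton equations.

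\section{Preliminaries}\label{sec:prelim}

\subsection{Polysymplectic field equations}

Sums over $a,b,c\in\{1,\dots,k\}$ are written out, and other repeated indices are summed. Fields are smooth maps defined on a convex open set $U\subset\R^k$, for instance $U=\R^k$, and $\partial_a=\partial/\partial t^a$.

A \emph{polysymplectic structure} on $N$ is a family of closed two-forms $\omega^1,\dots,\omega^k$ whose kernels intersect trivially. Given $H\colon N\to\R$, the Hamilton equations for a $k$-vector field $\bm X=(X_1,\dots,X_k)$ and for a map $\psi\colon U\to N$ are, respectively,
\begin{equation}\label{eq:kSym}
\flat(\bm X):=\sum_a X_a\lrcorner\,\omega^a=dH \tag{k-Sym}
\end{equation}
and
\begin{equation}\label{eq:HDW}
\sum_a \partial_a\psi\lrcorner\,\omega^a=dH\circ\psi. \tag{HDW}
\end{equation}
Integral sections of solutions of \eqref{eq:kSym} solve \eqref{eq:HDW}. The map $\flat$ is onto at each point, because the annihilator of its image is $\cap_a\ker\omega^a$.

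We write $T^1_kQ$ and $(T^1_k)^*Q$ for the Whitney sums of $k$ copies of $TQ$ and $T^*Q$, with coordinates $(q^i,v^i_a)$ and $(q^i,p_i^a)$. The second carries the forms $\theta^a_Q=p^a_idq^i$ and $\omega^a_Q=-d\theta^a_Q$. A map $\phi\colon U\to Q$ has the prolongation $\phi^{(1)}=(\partial_1\phi,\dots,\partial_k\phi)$, and the Euler-Lagrange equations of $L\colon T^1_kQ\to\R$ are
\begin{equation}\label{eq:EL}
\sum_a\partial_a\Big(\fpd{L}{v^i_a}\circ\phi^{(1)}\Big)=\fpd{L}{q^i}\circ\phi^{(1)}. \tag{EL}
\end{equation}
The Lagrangian is \emph{regular} (\emph{hyperregular}) if $\bm FL(q,v)=(q,\partial L/\partial v)$ is a local (global) diffeomorphism. The forms $\omega^a_L=(\bm FL)^*\omega_Q^a$ are then polysymplectic. The solutions of \eqref{eq:HDW} for the energy $E_L=\sum_av^i_a\,\partial L/\partial v^i_a-L$ are the prolongations of the solutions of \eqref{eq:EL}.

\subsection{Actions and connections}

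Throughout, a Lie group $G$ acts freely and properly on $Q$ from the left, so that $[\xi_Q,\eta_Q]=-[\xi,\eta]_Q$ for $\xi,\eta\in\lag$. The group acts on $(\lag^*)^k$ by $\Ad^*_{g^{-1}}$ on each factor. The orbit of $\mu=(\mu_1,\dots,\mu_k)$ is $\Oc_\mu$, and its isotropy group is $G_\mu$, with Lie algebra $\lag_\mu$. Our convention is $\langle\ad^*_\xi\nu,\eta\rangle=\langle\nu,[\xi,\eta]\rangle$.

We fix a principal connection $\Ac$ on $Q\to Q/G$ and put $\Ac_{\nu}=\langle\nu,\Ac\rangle$ for $\nu\in\lag^*$. The form $d\Ac_{\mu_a}$ descends to a two-form $B_{\mu_a}$ on $Q/G_\mu$, the magnetic term. Pull-backs along obvious projections are left implicit.

For maps $A_1,\dots,A_k\colon U\to\lag$ we write
\[
F_{ab}(A)=\partial_aA_b-\partial_bA_a+[A_a,A_b].
\]
Recall that $g^{-1}\partial_ag=A_a$ has a solution $g\colon U\to G$ if and only if $F(A)=0$. The solution is unique up to a constant left factor. If $G$ acts on $N$ and $\psi\colon U\to N$, then
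\begin{equation}\label{eq:leibniz}
\partial_a(g\cdot\psi)=g\cdot\big(\partial_a\psi+(g^{-1}\partial_ag)_N\circ\psi\big).
\end{equation}

\subsection{Routh reduction at constant momentum}

Let $L$ be $G$-invariant. Its momentum map is $\langle J^a_L,\xi\rangle=\xi_Q^i\,\partial L/\partial v^i_a$, and Noether's theorem states that $\sum_a\partial_a(J_L^a\circ\phi^{(1)})=0$ along solutions of \eqref{eq:EL}. One calls $L$ \emph{$G$-regular} if, for each $\bm v\in T^1_kQ$, the map $(\xi_a)\mapsto J_L\big((v_a+(\xi_a)_Q)_a\big)$ is a diffeomorphism $\lag^k\to(\lag^*)^k$. The \emph{Routhian} is the $G_\mu$-invariant function
\[
R(\bm v)=L(\bm v)-\sum_a\Ac_{\mu_a}(v_a).
\]
It induces a function $R_\mu$ on $(T^1_kQ)/G_\mu$, whose restriction to $J_L^{-1}(\mu)/G_\mu$ is denoted by $\Ro_\mu$.

\begin{theorem}[\cite{CDGM}]\label{thm:known}
Let $L$ be hyperregular, $G$-invariant and $G$-regular. Then $J_L^{-1}(\mu)/G_\mu\simeq Q/G_\mu\times_{Q/G}T^1_k(Q/G)$. The reduced polysymplectic forms are $(\bm F\Ro_\mu)^*(\omega^a_{Q/G}-B_{\mu_a})$, and the reduced Hamiltonian is the energy of $\Ro_\mu$. Every $G_\mu$-invariant solution of \eqref{eq:kSym} which is tangent to $J_L^{-1}(\mu)$ projects to a solution of the reduced equation \eqref{eq:kSym}.
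\end{theorem}

\section{Polysymplectic reduction and reconstruction}\label{sec:poly}

\subsection{The reduction of \texorpdfstring{$k$}{k}-vector fields}

We work in a setting that covers both the usual phase spaces and the one of Section~\ref{sec:extended}.

\begin{definition}\label{def:over}
A \emph{Hamiltonian $G$-space over $Q$} is a polysymplectic manifold $(N,\omega^a)$ with a $G$-action preserving the $\omega^a$, an equivariant map $J\colon N\to(\lag^*)^k$ satisfying $\xi_N\lrcorner\,\omega^a=d\langle J^a,\xi\rangle$, and an equivariant map $\rho\colon N\to Q$ with the following property. For each $x\in N$, each index $c$ and each $\gamma\in T^*_{\rho(x)}Q$, there is a vector $Y_{c,\gamma}\in T_xN$ such that
\[
Y_{c,\gamma}\lrcorner\,\omega^a=\delta^a_c\,\rho^*\gamma\qquad\text{for all }a.
\]
\end{definition}

The space $(T^1_k)^*Q$ is an example, with $Y_{c,\gamma}=-\gamma_i\,\partial/\partial p^c_i$. Hence so is $T^1_kQ$ for a regular invariant Lagrangian. The action on $N$ is free and proper because $\rho$ is equivariant. In this section and the next, $\tilde\lag_x$ is the tangent space to the orbit of $x$. For a subspace $V\subset T_xN$ we put $V^\omega=\{W:\omega^a(W,V)=0\text{ for all }a\}$.

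\begin{lemma}\label{lem:basic}
Let $N$ be a Hamiltonian $G$-space over $Q$ and let $x\in N$.
\begin{enumerate}[(i)]
\item The map $(\eta_a)\mapsto\sum_a(\eta_a)_N\lrcorner\,\omega^a$ is an isomorphism from $\lag^k$ onto the annihilator of $\ker T_xJ$. In particular, $J$ is a submersion.
\item $(\ker T_xJ)^\omega=\tilde\lag_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
The image of the map in (i) is spanned by the differentials of the components of $J$, so it is the annihilator of $\ker T_xJ$. The value of $\sum_a(\eta_a)_N\lrcorner\,\omega^a$ on $Y_{c,\gamma}$ is $-\gamma((\eta_c)_Q)$. Since the action on $Q$ is free, the map is injective.

The inclusion $\tilde\lag_x\subset(\ker T_xJ)^\omega$ follows from the definition of $J$. If $W\in(\ker T_xJ)^\omega$, then $W\lrcorner\,\omega^a=\sum_c(\eta^a_c)_N\lrcorner\,\omega^c$ for some $\eta^a_c\in\lag$, by (i). Evaluating on $Y_{c,\gamma}$ gives $(\eta^a_c)_Q=\delta^a_c\,T\rho(W)$. Thus $\eta^a_c=\delta^a_c\eta$ for a single $\eta$, and $W-\eta_N\in\cap_a\ker\omega^a=\{0\}$.
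\end{proof}

From now on $H$ is an invariant Hamiltonian and $J^{-1}(\mu)$ is not empty. By the lemma, the common kernel of the restrictions of the $\omega^a$ to $J^{-1}(\mu)$ is $\tilde\lag_x\cap\ker T_xJ$, which is the tangent space to the $G_\mu$-orbit. As in \cite{MRSV,Blacker}, these restrictions therefore descend along $\pi_\mu\colon J^{-1}(\mu)\to N_\mu=J^{-1}(\mu)/G_\mu$ to a polysymplectic structure $\omega^a_\mu$. The Hamiltonian descends to a function $H_\mu$.

\begin{theorem}\label{thm:kvector}
Let $N$ be a Hamiltonian $G$-space over $Q$.
\begin{enumerate}[(i)]
\item There is a $G$-invariant solution of \eqref{eq:kSym} which is tangent to all level sets of $J$.
\item At each $x\in J^{-1}(\mu)$, the map $T\pi_\mu$ sends the solutions of \eqref{eq:kSym} tangent to $J^{-1}(\mu)$ injectively onto an affine subspace of codimension $(k-1)\dim\Oc_\mu$ in the space of reduced solutions at $\pi_\mu(x)$.
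\item Every solution of the reduced equation \eqref{eq:kSym} is the projection of a $G_\mu$-invariant solution tangent to $J^{-1}(\mu)$ if, and only if, $k=1$ or $\lag_\mu=\lag$.
\end{enumerate}
\end{theorem}

\begin{proof}
The annihilator of $\flat\big((\ker T_xJ)^k\big)$ is $(\ker T_xJ)^\omega=\tilde\lag_x$. So $\flat$ maps the bundle $(\ker TJ)^k$ onto the annihilator of $\tilde\lag$, of which $dH$ is an invariant section. This bundle map descends to $N/G$, where it has a right inverse. Applying the right inverse to $dH$ proves (i).

Let $n=\dim N$, $d=\dim G$ and $d_\mu=\dim G_\mu$. By the above, the tangent solutions at $x$ form an affine space of dimension $k(n-kd)-(n-d)$. They project to reduced solutions, and the reduced solutions form an affine space of dimension $(k-1)(n-kd-d_\mu)$. The second number exceeds the first by $(k-1)(d-d_\mu)$. Two tangent solutions with the same projection differ by vectors $(\eta_a)_N$ with $\sum_a(\eta_a)_N\lrcorner\,\omega^a=0$, so they coincide by Lemma~\ref{lem:basic}. This proves (ii).

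If the codimension is positive, pick a reduced solution at one point outside the image. It extends to a section of the affine bundle of reduced solutions, and this section does not lift. If the codimension is zero, a reduced solution has a unique tangent lift along $J^{-1}(\mu)$, which is smooth and $G_\mu$-invariant. The affine bundle of all solutions descends to $N/G_\mu$, and the lift is a section of it over the closed submanifold $N_\mu$. Any extension of this section gives the required $k$-vector field.
\end{proof}

\subsection{Reconstruction}

We turn to the fields themselves. There is a projection $J^{-1}(\Oc_\mu)\to N_\mu$, given by $g\cdot x\mapsto\pi_\mu(x)$ for $x\in J^{-1}(\mu)$, whose fibres are the $G$-orbits. The next result uses no $k$-vector field on $N$.

\begin{theorem}\label{thm:orbit}
Let $N$ be a Hamiltonian $G$-space over $Q$. Let $\overline\psi\colon U\to N_\mu$ be a map and $\psi\colon U\to J^{-1}(\mu)$ any lift of it.
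\begin{enumerate}[(i)]
\item $\overline\psi$ solves the reduced equation \eqref{eq:HDW} if and only if there are maps $A_a\colon U\to\lag$ with
\begin{equation}\label{eq:gauged}
\sum_a\big(\partial_a\psi+(A_a)_N\circ\psi\big)\lrcorner\,\omega^a=dH\circ\psi.
\end{equation}
These maps are unique.
\item Every solution of \eqref{eq:HDW} with values in $J^{-1}(\Oc_\mu)$ projects to a reduced solution.
\item A reduced solution $\overline\psi$ is such a projection if and only if $F(A)=0$. The solutions above it are the maps $g\cdot\psi$ with $g^{-1}\partial_ag=A_a$. One of them takes values in $J^{-1}(\mu)$ if and only if, in addition, all $A_a$ take values in $\lag_\mu$.
\end{enumerate}
\end{theorem}

\begin{proof}
The reduced equation says that $dH-\sum_a\partial_a\psi\lrcorner\,\omega^a$ vanishes on $\ker TJ$. So (i) follows from Lemma~\ref{lem:basic}(i). By \eqref{eq:leibniz} and the invariance of $\omega^a$ and $H$, a map $g\cdot\psi$ solves \eqref{eq:HDW} exactly when \eqref{eq:gauged} holds with $A_a=g^{-1}\partial_ag$.

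If $\Psi$ is a smooth map into $J^{-1}(\Oc_\mu)$, then $J\circ\Psi$ is smooth as a map into $\Oc_\mu\simeq G/G_\mu$, because orbits are initial submanifolds. Since $U$ is contractible, $\Psi=g\cdot\psi$ with $g$ smooth and $\psi$ in $J^{-1}(\mu)$. This gives (ii).

The maps above a given $\overline\psi$ are the maps $g\cdot\psi$ with $g\colon U\to G$, and $g\cdot\psi$ lies in $J^{-1}(\mu)$ exactly when $g$ lies in $G_\mu$. Together with the uniqueness of $A$, this gives (iii).
\end{proof}

\subsection{When flatness is automatic}

Consider a system of $m$ equations for a map $x\colon U\to S$, where $S\subset\R^m$ is a ball and $(x^i,u^i_a)$ are the coordinates on $T^1_kS$:
\begin{equation}\label{eq:system}
\sum_{a,b}W^{ab}_{ji}(x,\partial x)\,\partial_a\partial_bx^i=f_j(x,\partial x).
\end{equation}
We call it \emph{determined} if the following two conditions hold.
\begin{enumerate}[(D1)]
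\item At each $(x,u)$, the matrix $W(\zeta)=\sum_{a,b}W^{ab}\zeta_a\zeta_b$ is invertible for some $\zeta\in(\R^k)^*$.
\item Each second-order jet satisfying \eqref{eq:system} is the jet of a local solution.
\end{enumerate}
For real analytic coefficients, (D2) follows from (D1) by the Cauchy-Kovalevskaya theorem.

\begin{proposition}\label{pro:rigid}
Let $k\geq3$ and let \eqref{eq:system} be determined. Suppose that $\xi_1,\dots,\xi_k\colon T^1_kS\to\lag$ satisfy $F(\xi\circ x^{(1)})=0$ for every local solution $x$. Then there are a map $h\colon S\to G$ and commuting elements $c_1,\dots,c_k\in\lag$ such that
\begin{equation}\label{eq:trivial}
\xi_a(x,u)=h^{-1}dh(u_a)+\Ad_{h(x)^{-1}}c_a.
\end{equation}
\end{proposition}

\begin{proof}
Fix $(x,u)$ and let $w=(w^i_{ab})$ stand for the second derivatives. Write \eqref{eq:system} as $\mathbb W(w)=f$. The linear map $\mathbb W$ is onto by (D1). The curvature is $\mathbb M(w)+F^0$, where $F^0$ does not depend on $w$ and
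\[
\mathbb M(w)_{ab}=\sum_c\Big(\fpd{\xi_b}{u^i_c}\,w^i_{ac}-\fpd{\xi_a}{u^i_c}\,w^i_{bc}\Big).
\]
By (D2) the curvature vanishes on $\mathbb W^{-1}(f)$. Hence $\mathbb M=C\circ\mathbb W$ and $F^0=-C(f)$ for a linear map $C\colon\R^m\to\Lambda^2(\R^k)^*\otimes\lag$. Taking $w^i_{ab}=\zeta_a\zeta_be^i$ we obtain
\[
\zeta\wedge M(\zeta,e)=C\big(W(\zeta)e\big),\qquad\text{where}\quad M(\zeta,e)_b=\sum_c\fpd{\xi_b}{u^i_c}\,\zeta_ce^i.
\]
It follows that $\zeta\wedge C(e')=0$ for all $e'$ whenever $W(\zeta)$ is invertible. Such $\zeta$ are dense, so this holds for all $\zeta$. Since $k\geq3$, we conclude that $C=0$. Thus $F^0=0$ and $\zeta\wedge M(\zeta,e)=0$ for all $\zeta$ and $e$.

A linear map for which every non-zero vector is an eigenvector is a scalar. Applying this to each $\lag$-component of $\zeta\mapsto M(\zeta,e)$ gives $\partial\xi_b/\partial u^i_c=\delta^c_b\,\vartheta_i(x,u)$. So $\xi_b$, and with it $\vartheta_i$, depends only on $(x,u_b)$. As this holds for each $b$, the $\vartheta_i$ depend only on $x$, and $\xi_a=\vartheta(u_a)+s_a(x)$ with $\vartheta=\vartheta_idx^i$. Now $F^0_{ab}=0$ reads
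\[
\big(d\vartheta+\tfrac12[\vartheta,\vartheta]\big)(u_a,u_b)+\big(ds_b+[\vartheta,s_b]\big)(u_a)-\big(ds_a+[\vartheta,s_a]\big)(u_b)+[s_a,s_b]=0.
\]
For $a\neq b$ the vectors $u_a$ and $u_b$ are independent variables, so the four terms vanish separately. Therefore $\vartheta=h^{-1}dh$ for some $h$, and the $c_a=\Ad_hs_a$ are constant and commute.
\end{proof}

In a trivialization $S\times G$ of $Q$ we write $v_a=(u_a,g\cdot\xi_a)$. An invariant Lagrangian then takes the form $L=\ell(x,u,\xi)$.

\begin{theorem}\label{thm:rigid}
In the setting of Theorem~\ref{thm:known}, assume that $k\geq3$, that $G_\mu=G$, and that the Euler-Lagrange equations of $\Ro_\mu$ are determined in each chart. The following are equivalent:
\begin{enumerate}[(i)]
\item Every solution of the reduced equation \eqref{eq:HDW} lifts to a solution in $J_L^{-1}(\mu)$.
\item Around each point of $Q/G$ there is a trivialization in which $J_L^{-1}(\mu)=\{\xi_a=c_a\}$, for some commuting constants $c_a\in\lag$.
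\end{enumerate}
In such a trivialization the lifts are given by $g(t)=g_0\exp(\sum_at^ac_a)$.
\end{theorem}

\begin{proof}
Take a trivialization over a ball. The reduced equations do not depend on the connection, so we may use $\Ac=dg\,g^{-1}$. Since $\mu$ is invariant, the forms $\Ac_{\mu_a}=\langle\mu_a,g^{-1}dg\rangle$ are closed. By Theorem~\ref{thm:known}, the reduced solutions are the prolongations of the solutions $x$ of the Euler-Lagrange equations of $\Ro_\mu$.

By $G$-regularity, $J_L^{-1}(\mu)$ is a graph $\xi_a=\xi_a(x,u)$. Lift $x^{(1)}$ to the map $\psi$ in $J_L^{-1}(\mu)$ with $g=e$. Evaluating \eqref{eq:gauged} on the vectors $Y_{c,\gamma}$ shows that $\partial_a\psi+(A_a)_N$ projects to $v_a\in TQ$. Hence $A_a=\xi_a\circ x^{(1)}$. By Theorem~\ref{thm:orbit}, (i) holds exactly when $F(\xi\circ x^{(1)})=0$ for all local solutions in all such trivializations.

This condition is clearly implied by (ii). Conversely, it implies \eqref{eq:trivial}, and the change of trivialization $g\mapsto g\,h(x)^{-1}$ turns \eqref{eq:trivial} into $\xi_a=c_a$.
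\end{proof}

The Hessian of $\Ro_\mu$ is a Schur complement in the Hessian of $L$. The reduced equations are therefore determined if, for instance, the data are analytic and $L$ has positive definite Hessian in the velocities.

\begin{remark}\label{rem:k2}
The bound $k\geq3$ is sharp. For $k=2$ and $S=G=\R$ take
\[
\ell=\tfrac12(u_1^2+u_2^2)+\tfrac12(\xi_1+u_2)^2+\tfrac12(\xi_2-u_1)^2.
\]
The level set is $\xi=(\mu_1-u_2,\mu_2+u_1)$, which is not of the form \eqref{eq:trivial}. Yet the reduced equation and the flatness condition both read $\Delta x=0$.
\end{remark}

\section{The extended phase space and its reduction}\label{sec:extended}

From now on $k\geq2$, and $L$ is \emph{any} invariant Lagrangian. We write $M=T^1_kQ$.

\subsection{The extended phase space}

The fibre of $M\to Q$ over $q$ is $(T_qQ)^k$. Restricting $\bm\alpha=(\alpha^1,\dots,\alpha^k)\in(T^1_k)^*M$ to this fibre therefore gives $k^2$ covectors $z^{ab}\in T_q^*Q$. In coordinates,
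\[
\alpha^a=p^a_i\,dq^i+\sum_bz^{ab}_i\,dv^i_b.
\]

\begin{definition}
The \emph{extended phase space} is the vector subbundle
\[
\Pc=\{\bm\alpha\in(T^1_k)^*M: z^{ab}=-z^{ba}\}.
\]
\end{definition}

The canonical forms of $(T^1_k)^*M$ restrict to forms $\theta^a$ and $\omega^a=-d\theta^a$ on $\Pc$, with
\begin{equation}\label{eq:omega}
\omega^a=dq^i\wedge dp^a_i+\sum_bdv^i_b\wedge dz^{ab}_i.
\end{equation}
For $\bm\alpha$ over $\bm v\in M$, choose a map $\phi$ with $\phi^{(1)}(0)=\bm v$ and put
\[
K(\bm\alpha)=\sum_a\alpha^a\big(\partial_a\phi^{(1)}(0)\big).
\]
The second derivatives of $\phi$ drop out because $z$ is skew. So $K=\sum_ap^a_iv^i_a$ is a well-defined function on $\Pc$. Our Hamiltonian is
\[
E=K-L.
\]
The cotangent lift of the action on $M$ preserves $\Pc$, $\theta^a$ and $E$. It has the equivariant momentum map $\langle J^a(\bm\alpha),\xi\rangle=\alpha^a(\xi_M)$, that is,
\begin{equation}\label{eq:J}
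\langle J^a,\xi\rangle=p^a_i\,\xi_Q^i+\sum_bz^{ab}_i\,\fpd{\xi_Q^i}{q^j}\,v^j_b.
\end{equation}

\begin{proposition}\label{pro:P}
The manifold $(\Pc,\omega^a)$ is polysymplectic, and it is a Hamiltonian $G$-space over $Q$. The solutions $\psi$ of \eqref{eq:HDW} for $E$ correspond bijectively to the pairs $(\phi,z)$, where $\phi$ solves \eqref{eq:EL} and $z^{ab}=-z^{ba}$ are arbitrary covector fields along $\phi$. Such a solution lies over $\phi^{(1)}$, and
\begin{equation}\label{eq:Jsol}
J^a\circ\psi=J^a_L\circ\phi^{(1)}+\sum_b\partial_b\chi^{ab},\qquad\text{where}\quad\langle\chi^{ab},\xi\rangle=\langle z^{ab},\xi_Q\rangle.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:omega}, a vector in $\ker\omega^a$ is annihilated by $dq^i$, $dp^a_i$, and by $dv^i_b$ and $dz_i^{ab}$ for all $b\neq a$. Since $k\geq2$, the kernels intersect trivially. In Definition~\ref{def:over} we may take $Y_{c,\gamma}=-\gamma_i\,\partial/\partial p_i^c$.

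Comparing the coefficients of $dp$, $dz$, $dv$ and $dq$ in \eqref{eq:HDW} gives
\begin{equation}\label{eq:coord}
\partial_aq^i=v^i_a,\quad \partial_av^i_b=\partial_bv^i_a,\quad
p^a_i=\fpd{L}{v^i_a}+\sum_b\partial_bz^{ab}_i,\quad \sum_a\partial_ap^a_i=\fpd{L}{q^i}.
\end{equation}
The second equation follows from the first, and the third determines $p$. Since $\sum_{a,b}\partial_a\partial_bz_i^{ab}=0$, the fourth is then \eqref{eq:EL}. Thus a pair $(\phi,z)$ determines exactly one solution in each chart, and by uniqueness these solutions agree on overlaps. Substituting \eqref{eq:coord} in \eqref{eq:J} gives \eqref{eq:Jsol}.
\end{proof}

The second equation in \eqref{eq:coord} is redundant on $\Pc$. After reduction it becomes the flatness condition.

\begin{lemma}\label{lem:flat}
If $\psi\colon U\to\Pc$ and $A_a\colon U\to\lag$ satisfy \eqref{eq:gauged} with $H=E$, then $F(A)=0$.
\end{lemma}

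\begin{proof}
Put $W_a=\partial_a\psi+(A_a)_\Pc$. The coefficients of $dp$ and $dz$ in \eqref{eq:gauged} give
\[
dq^i(W_a)=v^i_a,\qquad dv^i_b(W_a)=dv^i_a(W_b).
\]
Let $e_r$ be a basis of $\lag$, with $(e_r)_Q=Z^i_r\,\partial/\partial q^i$ and $Z^i_{r,j}=\partial Z^i_r/\partial q^j$. The first equation is $v^i_a=\partial_aq^i+A^r_aZ^i_r$. Therefore
\begin{align*}
dv^i_b(W_a)&=\partial_av^i_b+A^r_aZ^i_{r,j}v^j_b\\
&=\partial_a\partial_bq^i+\big(A^r_b\,\partial_aq^j+A^r_a\,\partial_bq^j\big)Z^i_{r,j}+(\partial_aA^r_b)Z^i_r+A^r_aA^s_b\,Z^j_sZ^i_{r,j}.
\end{align*}
The first two terms are symmetric in $a$ and $b$. Moreover $Z^j_sZ^i_{r,j}-Z^j_rZ^i_{s,j}=[e_r,e_s]_Q^i$. Hence
\[
0=dv^i_b(W_a)-dv^i_a(W_b)=\big(F_{ab}(A)\big)^i_Q,
\]
and the claim follows because the action is free.
\end{proof}

\subsection{The reduced space}

By Proposition~\ref{pro:P} and Lemma~\ref{lem:basic}, the quotient $\Pc_\mu=J^{-1}(\mu)/G_\mu$ is polysymplectic for every $\mu$. To describe it, note that $M/G$ is the sum of $k$ copies of the vector bundle $TQ/G\to Q/G$. Let $\overline\Pc\subset(T^1_k)^*(M/G)$ consist of the elements whose restriction to the fibres of $M/G\to Q/G$ is skew in the above sense. Let $\overline\omega^a$ be the restrictions to $\overline\Pc$ of the canonical two-forms.

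\begin{theorem}\label{thm:space}
The connection $\Ac$ determines a diffeomorphism
\[
\Pc_\mu\simeq Q/G_\mu\times_{Q/G}\overline\Pc,
\]
under which the reduced forms and the reduced Hamiltonian are
\begin{equation}\label{eq:reduced}
\omega^a_\mu=\overline\omega^a-B_{\mu_a},\qquad E_\mu=\overline K-R_\mu.
\end{equation}
Here $\overline K$ is the function induced by $K$ on $\overline\Pc\simeq J^{-1}(0)/G$.
\end{theorem}

\begin{proof}
We use the momentum shift, as in the cotangent bundle reduction theorem of \cite{CDGM}.

\textsc{Step 1 (Zero momentum).} We have $J(\bm\alpha)=0$ exactly when each $\alpha^a$ is the pull-back of a covector on $M/G$. The projection $M\to M/G$ maps the fibres of $M\to Q$ isomorphically onto those of $M/G\to Q/G$, so skewness is preserved. Thus $J^{-1}(0)\simeq Q\times_{Q/G}\overline\Pc$, with $G$ acting on the first factor. The $\theta^a$ restrict to the pull-backs of the canonical one-forms, so the $\omega^a$ restrict to the $\overline\omega^a$. The invariant function $K$ descends to $\overline\Pc$.

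\textsc{Step 2 (The shift).} Let $\mathcal S(\bm\alpha)=(\alpha^a-\Ac_{\mu_a})_a$, where $\Ac_{\mu_a}$ is pulled back to $M$. This map does not change $z$, so it preserves $\Pc$. It is $G_\mu$-equivariant and maps $J^{-1}(\mu)$ diffeomorphically onto $J^{-1}(0)$. From the definitions,
\[
\theta^a=\mathcal S^*\theta^a+\Ac_{\mu_a},\qquad K=\mathcal S^*K+\sum_a\Ac_{\mu_a}(v_a).
\]
Hence $\omega^a=\mathcal S^*\omega^a-d\Ac_{\mu_a}$ and $E=\mathcal S^*K-R$. Restricting to $J^{-1}(\mu)$ and passing to the quotient by $G_\mu$ gives \eqref{eq:reduced}.
\end{proof}

\section{Routh reduction for arbitrary Lagrangians}\label{sec:Routh}

\subsection{The reduced field theory}

The \emph{extended Routh equations} are the equations \eqref{eq:HDW} for the data \eqref{eq:reduced}:
\begin{equation}\label{eq:Routh}
\sum_a\partial_a\overline\psi\lrcorner\,\big(\overline\omega^a-B_{\mu_a}\big)=d\big(\overline K-R_\mu\big)\circ\overline\psi,\qquad \overline\psi\colon U\to\Pc_\mu.
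\end{equation}
Let $\Pi\colon\Pc_\mu\to M/G$ be the natural projection, and write $[\bm v]$ for the class of $\bm v$ in $M/G$. We call two solutions of \eqref{eq:Routh} \emph{gauge equivalent} if their compositions with $\Pi$ agree. This is our main result.

\begin{theorem}\label{thm:main}
Let $k\geq2$, let $L\colon T^1_kQ\to\R$ be any $G$-invariant Lagrangian, and let $\mu\in(\lag^*)^k$ be arbitrary.
\begin{enumerate}[(i)]
\item For every solution $\phi\colon U\to Q$ of \eqref{eq:EL} there is a solution $\overline\psi\colon U\to\Pc_\mu$ of \eqref{eq:Routh} with $\Pi\circ\overline\psi=[\phi^{(1)}]$.
\item For every solution $\overline\psi\colon U\to\Pc_\mu$ of \eqref{eq:Routh} there is a solution $\phi\colon U\to Q$ of \eqref{eq:EL} with $\Pi\circ\overline\psi=[\phi^{(1)}]$. It is unique up to the action of a constant element of $G$.
\end{enumerate}
Consequently, the solutions of \eqref{eq:EL} modulo $G$ are in bijection with the solutions of \eqref{eq:Routh} modulo gauge equivalence.
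\end{theorem}

\begin{proof}
(i) We may assume that $0\in U$. By Noether's theorem, $j^a=\mu_a-J^a_L\circ\phi^{(1)}$ satisfies $\sum_a\partial_aj^a=0$. Define the skew-symmetric potentials
\[
\chi^{ab}(t)=\int_0^1s^{k-2}\big(j^a(st)\,t^b-j^b(st)\,t^a\big)\,ds.
\]
Then
\[
\sum_b\partial_b\chi^{ab}(t)=\int_0^1\frac{d}{ds}\big(s^{k-1}j^a(st)\big)\,ds=j^a(t).
\]
Put $z^{ab}=\langle\chi^{ab},\Ac\rangle$ along $\phi$, and let $\psi$ be the solution that Proposition~\ref{pro:P} assigns to $(\phi,z)$. By \eqref{eq:Jsol}, $J\circ\psi=\mu$. By Theorems~\ref{thm:orbit} and~\ref{thm:space}, the map $\overline\psi=\pi_\mu\circ\psi$ solves \eqref{eq:Routh}. It has the required projection.

(ii) Lift $\overline\psi$ to a map $\psi\colon U\to J^{-1}(\mu)$. Theorem~\ref{thm:orbit}(i) provides maps $A_a$ satisfying \eqref{eq:gauged}, and $F(A)=0$ by Lemma~\ref{lem:flat}. So the equation $g^{-1}\partial_ag=A_a$ has a solution, and $g\cdot\psi$ solves \eqref{eq:HDW} on $\Pc$. By Proposition~\ref{pro:P}, this map lies over $\phi^{(1)}$ for a solution $\phi$ of \eqref{eq:EL}. Clearly $[\phi^{(1)}]=\Pi\circ\overline\psi$.

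Finally, if $[\phi_1^{(1)}]=[\phi_2^{(1)}]$, then $\phi_2=g\cdot\phi_1$ and $\partial_a\phi_2=g\cdot\partial_a\phi_1$ for a smooth map $g$. By \eqref{eq:leibniz} and the freeness of the action, $g$ is constant.
\end{proof}

Theorem~\ref{thm:kvector}(i) also applies to $\Pc$. So an invariant tangent $k$-vector field, as required in Theorem~\ref{thm:known}, exists on $\Pc$ for every $L$.

\begin{remark}
The reduced system of Theorem~\ref{thm:known} sits inside ours. The equivariant embedding $M\to\Pc$ given by $z=0$, $p=\partial L/\partial v$ pulls $\omega^a$, $E$ and $J$ back to $\omega^a_L$, $E_L$ and $J_L$. It therefore embeds $J_L^{-1}(\mu)/G_\mu$ in $\Pc_\mu$. By Theorem~\ref{thm:orbit} and Lemma~\ref{lem:flat}, the solutions of \eqref{eq:Routh} in this submanifold are exactly the reduced solutions of \cite{CDGM} which lift to a solution with momentum in $\Oc_\mu$.
\end{remark}

\begin{remark}
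On a convex domain each value of $\mu$ accounts for all solutions. With periodic boundary conditions, $\mu$ becomes the Noether charge. Let $\phi$ be a solution which is periodic under a lattice $\Lambda\subset\R^k$ of rank $k$. A closed $(k-1)$-form on $\R^k/\Lambda$ is exact if and only if its coefficients have mean zero. By \eqref{eq:Jsol}, $\phi$ is therefore covered by a periodic solution in $J^{-1}(\mu)$ if and only if $\mu$ is the mean value of $J_L\circ\phi^{(1)}$. In the other direction, if $\overline\psi$ is periodic, the uniqueness in Theorem~\ref{thm:main}(ii) gives $\phi(t+l)=\varrho(l)\cdot\phi(t)$ for a homomorphism $\varrho\colon\Lambda\to G$. This is the analogue of the reconstruction phase in mechanics.
\end{remark}

\subsection{The Routhian with potentials}

We now write \eqref{eq:Routh} in a trivialization $S\times G$, for $G_\mu=G$. This includes $\mu=0$ for every group, so by Theorem~\ref{thm:main} no solution is left out.

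\begin{proposition}\label{pro:local}
Let $G_\mu=G$. Apart from arbitrary functions $y^{ab}_i=-y^{ba}_i$, a solution of \eqref{eq:Routh} consists of maps $x\colon U\to S$, $\xi_a\colon U\to\lag$ and $\sigma^{ab}=-\sigma^{ba}\colon U\to\lag^*$ such that, with $u_a=\partial_ax$,
\begin{equation}\label{eq:local}
\sum_a\partial_a\fpd{\ell}{u^i_a}=\fpd{\ell}{x^i},\qquad F(\xi)=0,\qquad
\fpd{\ell}{\xi_a}+\sum_b\big(\partial_b\sigma^{ab}-\ad^*_{\xi_b}\sigma^{ab}\big)=\mu_a.
\end{equation}
These are the Euler-Lagrange equations, for free variations of $x$, $\sigma$ and $\xi$, of
\[
\widehat\ell=\ell(x,\partial x,\xi)-\sum_a\Big\langle\mu_a-\sum_b\partial_b\sigma^{ab},\,\xi_a\Big\rangle+\frac12\sum_{a,b}\langle\sigma^{ab},[\xi_a,\xi_b]\rangle.
\]
The corresponding solutions of \eqref{eq:EL} are $\phi=(x,g)$ with $g^{-1}\partial_ag=\xi_a$.
\end{proposition}

\begin{proof}
An element of $\Pc$ can be written as
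\[
\alpha^a=p^a_i\,dx^i+\langle\nu^a,g^{-1}dg\rangle+\sum_b\big(y^{ab}_i\,du^i_b+\langle\sigma^{ab},d\xi_b\rangle\big),
\]
with $y$ and $\sigma$ skew. Then $J^a=\Ad^*_{g^{-1}}\nu^a$, and $\Pc_\mu$ is identified with the slice $g=e$, $\nu=\mu$. Along a prolongation we have $\partial_a\xi_b-\partial_b\xi_a=-[\xi_a,\xi_b]$, so that
\[
K=\sum_a\big(p^a_iu^i_a+\langle\nu^a,\xi_a\rangle\big)-\frac12\sum_{a,b}\langle\sigma^{ab},[\xi_a,\xi_b]\rangle.
\]
On the slice, \eqref{eq:Routh} is the Euler-Lagrange equation of $\sum_a\theta^a(\partial_a\overline\psi)-E$, which equals
\[
\ell-\sum_a\langle\mu_a,\xi_a\rangle+\sum_ap^a_i(\partial_ax^i-u^i_a)+\sum_{a,b}y^{ab}_i\,\partial_au^i_b+\frac12\sum_{a,b}\langle\sigma^{ab},F_{ab}(\xi)\rangle.
\]
Varying $p$ gives $u_a=\partial_ax$, and the equation for $y$ is a consequence. Varying $u$ gives $p^a_i=\partial\ell/\partial u^i_a+\sum_b\partial_by^{ab}_i$. The variations of $x$, $\sigma$ and $\xi$ then give \eqref{eq:local}. An integration by parts in the last term shows that $\widehat\ell$ gives the same three equations. The final claim follows from $[\phi^{(1)}]=(x,u,\xi)$.
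\end{proof}

The last equation in \eqref{eq:local} is $\partial\widehat\ell/\partial\xi=0$. Where it can be solved for $\xi$, substitution in $\widehat\ell$ gives an ordinary first-order Lagrangian $\widehat\Ro_\mu$ for the fields $(x,\sigma)$. Its Euler-Lagrange equations are the other two equations in \eqref{eq:local}. For a $G$-regular $L$ this elimination is possible everywhere if $G$ is Abelian, and near $\sigma=0$ in general. Setting $\sigma\equiv0$ in $\widehat\Ro_\mu$ gives $\Ro_\mu$. For sigma models, $\widehat\Ro_0$ is the dual Lagrangian of \cite{Buscher,OQ,FT}. Theorem~\ref{thm:main} does not depend on this elimination.

\begin{remark}
For $k=2$ the potentials $\chi^{ab}$ are fixed up to a constant, and $\widehat\Ro_\mu$ has $\dim Q$ unknowns. For $k\geq3$ the potentials involve arbitrary functions, and one would like to have a determined reduced system instead. Proposition~\ref{pro:rigid} rules this out in the following sense. Take any determined system \eqref{eq:system}, with any number of unknowns, from whose solutions the group variable is to be recovered through $g^{-1}\partial_ag=\xi_a\circ x^{(1)}$. If this is always possible, then
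\[
g(t)=g_0\exp\Big(\sum_at^ac_a\Big)\,h(x(t)).
\]
Up to a fixed uniform motion, the group variable is then already a function of the reduced fields.
\end{remark}

\section{Examples}\label{sec:ex}

\subsection{Navier's equations}

Let $k=2$ and let subscripts denote derivatives. The Lagrangian of plane elasticity considered in \cite{CDGM}, for fields $(\varphi,x)$, is
\[
L=\frac\kappa2(\varphi_1^2+x_2^2)+\frac\nu2(\varphi_2^2+x_1^2)+(\lambda+\nu)\varphi_1x_2,\qquad\kappa=\lambda+2\nu.
\]
We assume $\kappa\nu\neq0$ and reduce by the translations of $\varphi$, at $\mu=0$. With $\sigma=\sigma^{12}$, the last equation in \eqref{eq:local} gives
\begin{equation}\label{eq:navierrec}
\xi_1=-\frac{(\lambda+\nu)x_2+\sigma_2}{\kappa},\qquad\xi_2=\frac{\sigma_1}{\nu},
\end{equation}
and
\[
\widehat\Ro_0=\frac\nu2x_1^2+\frac\kappa2x_2^2-\frac{\big((\lambda+\nu)x_2+\sigma_2\big)^2}{2\kappa}-\frac{\sigma_1^2}{2\nu}.
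\]
The reduced equations are
\[
\frac{(\lambda+\nu)x_{22}+\sigma_{22}}{\kappa}+\frac{\sigma_{11}}{\nu}=0,\qquad
\nu x_{11}+\kappa x_{22}=\frac{\lambda+\nu}{\kappa}\big((\lambda+\nu)x_{22}+\sigma_{22}\big).
\]
The first one is the compatibility condition for $\varphi_a=\xi_a$. Every solution of Navier's equations is obtained from this system by a quadrature.

Since $J_L=(-\sigma_2,\sigma_1)$, the momentum is constant exactly when $\sigma$ is affine. If $\lambda+\nu\neq0$, this forces $x_{11}=x_{22}=0$. So Theorem~\ref{thm:known}, with all values of $\mu$ taken together, reaches only a seven-dimensional space of solutions. The solution
\[
\varphi=(t^2)^2-\frac{\lambda+3\nu}{2\kappa}(t^1)^2,\qquad x=t^1t^2,
\]
is given in \cite{CDGM} as one that cannot be recovered. It follows from \eqref{eq:navierrec} with $\sigma=2\nu t^1t^2$.

\subsection{Invariant metrics and harmonic maps}

Let $L=\frac12\sum_a\mathcal G(v_a,v_a)$ for an invariant analytic Riemannian metric $\mathcal G$. If $\Ac$ is the mechanical connection and $I_q$ the locked inertia tensor, then $J_L^{-1}(\mu)$ is given by $\Ac(v_a)=I_q^{-1}\mu_a$. For $k\geq3$ and $G_\mu=G$, Theorem~\ref{thm:rigid} says that all reduced solutions of \cite{CDGM} lift if and only if $\Ac$ is flat and the $I_q^{-1}\mu_a$ commute and are constant along horizontal curves. Theorem~\ref{thm:main} needs none of these conditions.

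Now let $k=2$ and let $Q=G$ carry a bi-invariant metric, with which we identify $\lag^*$ and $\lag$. Then $J^a_L=\partial_ag\,g^{-1}$, and the field equation is $\sum_a\partial_aJ_L^a=0$. If $[\mu_1,\mu_2]\neq0$, no map has constant momentum $\mu$. However,
\[
g(t)=\exp(t^1\mu_1)\exp(t^2\mu_2)
\]
has momentum $(\mu_1,\Ad_{\exp t^1\mu_1}\mu_2)\in\Oc_\mu$. It is therefore harmonic, and Theorem~\ref{thm:orbit} reduces it.

To obtain all harmonic maps we use Proposition~\ref{pro:local} at $\mu=0$, with
\[
\widehat\ell=\tfrac12\big(|\xi_1|^2+|\xi_2|^2\big)+\langle\partial_2\sigma,\xi_1\rangle-\langle\partial_1\sigma,\xi_2\rangle+\langle\sigma,[\xi_1,\xi_2]\rangle.
\]
The Hessian in $\xi$ has determinant $\det(1+\ad_\sigma^2)$, which has zeros when $\lag$ is not Abelian. At these points the elimination of $\xi$ breaks down, while the polysymplectic system \eqref{eq:Routh} remains smooth and non-degenerate.

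\subsection{A singular Lagrangian}

Let $Q=G=\R^k$ and take the Euclidean Maxwell Lagrangian $L=\frac14\sum_{a,b}(v^b_a-v^a_b)^2$. It is neither regular nor $G$-regular. The reduced space has coordinates $(\xi^i_a,\sigma^{ab}_i)$ and the polysymplectic forms $\omega^a_\mu=\sum_bd\xi^i_b\wedge d\sigma^{ab}_i$. The extended Routh equations are
\[
\partial_a\xi^i_b=\partial_b\xi^i_a,\qquad \xi^i_a-\xi^a_i+\sum_b\partial_b\sigma^{ab}_i=(\mu_a)_i.
\]
The first gives $\xi^i_a=\partial_a\phi^i$. The second can be solved for $\sigma$ exactly when $\phi$ satisfies Maxwell's equations.

\end{document}
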